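\documentclass[final,3p]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}

\begin{document}

\newcommand*{\er}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\vr}{\varrho}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\cA}{\mathcal{A}}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{mydef}{Definition}

\begin{frontmatter}

\title{Is finite-time blowup of the parabolic-elliptic Keller-Segel system inherited by the fully parabolic one?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for the classical Keller-Segel system in the plane the answer is always positive. Let $T_\eps$ be the lifespan of the fully parabolic solution with relaxation time $\eps$, and let $T_0$ be the lifespan of the parabolic-elliptic solution with the same initial density. Then $T_\eps\to T_0$ as $\eps\to0$, in every smooth bounded domain and for all initial data. No symmetry, no restriction on the mass and no information on the type of the singularity are needed. If $T_0<\infty$, the measures reached at the blowup times converge as well. We also show that for the one-dimensional quasilinear system the answer is negative. There are an integrable diffusion and smooth data for which the parabolic-elliptic solution blows up in finite time, while the fully parabolic solution is global and bounded for every small $\eps>0$.
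\end{abstract}

\begin{keyword}
fully parabolic Keller-Segel system \sep parabolic-elliptic limit \sep finite-time blowup \sep lifespan
\end{keyword}

\end{frontmatter}

\section{Introduction}
\noindent
The model of Keller and Segel \cite{KS} describes cells which move towards a chemical that they produce. Its minimal version consists of two parabolic equations. Since the chemical diffuses much faster than the cells, its equation is often replaced by an elliptic one, and most of what is known about chemotactic collapse concerns this simplification. For it, finite-time blowup was found in \cite{JL}, criteria for nonradial data were given in \cite{Na,BCKZ}, and Senba and Suzuki \cite{SS} proved that in the plane every blowup produces Dirac masses. For the fully parabolic system the first example is due to Herrero and Vel\'azquez \cite{HV}. Large classes of radial examples came from the energy method of Winkler \cite{Wi13}, see \cite{MW,Mi,CF24}, and \cite{LZ} gives a recent criterion in higher dimensions.

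These two lines of research treat the two systems separately. They do not tell whether a given blowup of the simplified system is also a blowup of the system which it is meant to approximate. Burczak, Cie\'slak and Morales-Rodrigo \cite{BCM} pointed out this gap, and it motivated their comparison of the one-dimensional quasilinear systems. The case of the critical diffusion which they left open was settled in \cite{CFu}, see also \cite{CF26}, but to our knowledge the question of inheritance has remained open. Results on the parabolic-elliptic limit \cite{Ra,BB,Miz,WWX,KO} concern small data or time intervals on which the solutions stay regular. They show that the fully parabolic solution becomes large near the blowup time of the limit, but not that it ceases to exist. The closest results in that direction are \cite{CL1} and \cite{BCM}. There a moment method gives blowup in one dimension, for small relaxation times and for particular data.

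We answer the question in two settings. In a bounded domain $\Omega\subset\er^2$ with smooth boundary we consider, for $\eps\ge0$,
\begin{equation}\tag*{[KS$_\eps$]}
\begin{cases}
u_t=\nabla\cdot(\nabla u-u\nabla v) & \text{in } (0,T)\times\Omega,\\
\eps v_t=\Delta v-v+u & \text{in } (0,T)\times\Omega,\\
\partial_\nu u=\partial_\nu v=0 & \text{on } (0,T)\times\partial\Omega,\\
u(0)=u_0,\quad \eps v(0)=\eps v_0 .
\end{cases}
\end{equation}
Let $T_\eps\in(0,\infty]$ be the maximal time of existence. Our main result, Theorem \ref{main}, states that
\[
\lim_{\eps\to0}T_\eps=T_0\qquad\text{for all initial data.}
\]
So every blowup of [KS$_0$], in the interior or on the boundary, is inherited for small $\eps$, and it occurs at almost the same time. The inequality $\liminf T_\eps\ge T_0$ is standard, and the work lies in the opposite one. Theorem \ref{oned} shows that the opposite one is false for the one-dimensional system of \cite{BCM}.

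The proof in the plane has two parts. First we bound the energy which a solution can dissipate in terms of its remaining lifetime, uniformly in $\eps$. This follows the strategy of \cite{Wi13}, where the energy is compared with its dissipation, and the link between such bounds and continuity of the blowup time is familiar from \cite{Qu}. Without symmetry, the comparison which we obtain contains an additional term, the logarithm of the entropy. We control this term by an estimate for $1/u$. The second part deals with a Dirac mass of exactly the critical size, which might dissolve right after it has formed. We exclude this by a local moment inequality, with the weight used in \cite{BCKZ} and an optimally chosen centre. It relies on the positivity of the density around the singular point. Positivity at the blowup time was recently used by Horstmann \cite{Ho} to prove global existence at the critical mass.

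Section 2 contains the bound on the dissipated energy, Section 3 the main result and Section 4 the one-dimensional example. We close with some remarks. The norms of $L^p$ and $W^{k,p}$ are written $|\cdot|_p$ and $|\cdot|_{k,p}$. We write $B(a,r)$ for a disc and put $B_r=B(0,r)$. The constant $C$ may change from line to line and never depends on $\eps$. The operator $A$ is $1-\Delta$ with the Neumann condition. In Sections 1--3 we assume
\begin{equation}\label{data}
0\le u_0\in C(\bar\Omega),\qquad M:=\int_\Omega u_0>0,\qquad 0\le v_0\in W^{1,4}(\Omega).
\end{equation}
We begin with known facts, for which see \cite{NSY,SS,BBTW}.

\begin{prop}[Well-posedness and the Liapunov functional]\label{wp}
For every $\eps\ge0$ the system {\rm[KS$_\eps$]} has a unique maximal classical solution $(u,v)$. It is smooth and positive for $t>0$, and $\int_\Omega u(t)=M$. If $T_\eps<\infty$, then $|u(t)|_\infty$ is unbounded as $t\to T_\eps$. With $\mu:=\log u-v$, the functional
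\[
\lambda(t):=\int_\Omega u\mu+\frac12\int_\Omega\big(|\nabla v|^2+v^2\big)
\]
satisfies
\begin{equation}\label{liap}
\frac{d\lambda}{dt}=-D,\qquad D:=\int_\Omega u|\nabla\mu|^2+\eps\int_\Omega v_t^2 .
\end{equation}
\end{prop}

\noindent
For $\eps>0$ we have
\begin{equation}\label{duh}
v(t)=e^{-tA/\eps}v_0+\int_0^{t/\eps}e^{-\sigma A}u(t-\eps\sigma)\,d\sigma ,
\end{equation}
and for $\eps=0$ we have $v=A^{-1}u$. The usual semigroup estimates \cite[Lemma 1.3]{Wi10} therefore give
\begin{equation}\label{vL2}
|v(t)|_2\le|v_0|_2+CM .
\end{equation}

\begin{prop}[Senba and Suzuki \cite{SS}]\label{ss}
Let $\eps=0$ and $T_0<\infty$. As $t\to T_0$, $u(t)$ converges weakly to a measure on $\bar\Omega$. This measure has an atom at each point of the nonempty finite blowup set. The atom has mass at least $8\pi$ at an interior point and at least $4\pi$ at a boundary point.
\end{prop}

\noindent
When the dependence on $\eps$ matters we write $(u^\eps,v^\eps)$. The next statement is of the same kind as the results of \cite{WWX,KO}. We include its short proof.

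\begin{prop}[Convergence before the blowup time]\label{conv}
Let $T<T_0$. For small $\eps$ we have $T_\eps>T$, and $v^\eps(t)$ is bounded in $W^{1,4}(\Omega)$ uniformly in $\eps$ and $t\le T$. Moreover $u^\eps\to u^0$ uniformly on $[0,T]\times\bar\Omega$.
\end{prop}
\begin{proof}
Put $E(t)=\sup_{s\le t}|u^\eps(s)-u^0(s)|_\infty$ and consider times $t\le T$, $t<T_\eps$, with $E(t)\le1$. Compare \eqref{duh} with $v^0(t)=\int_0^\infty e^{-\sigma A}u^0(t)\,d\sigma$. This gives $|v^\eps(t)-v^0(t)|_{1,4}\le CE(t)+Cr_\eps(t)$, where
\[
r_\eps(t)=e^{-t/\eps}+\int_0^{t/\eps}(1+\sigma^{-\frac12})e^{-\sigma}|u^0(t-\eps\sigma)-u^0(t)|_\infty\,d\sigma+\int_{t/\eps}^\infty(1+\sigma^{-\frac12})e^{-\sigma}d\sigma .
\]
The functions $r_\eps$ are uniformly bounded and tend to $0$ at each $t>0$. Since $|e^{t\Delta}\nabla\cdot h|_\infty\le Ct^{-3/4}|h|_4$ for $t\le T$, the first equation yields
\[
E(t)\le o(1)+C\int_0^t(t-s)^{-3/4}E(s)\,ds .
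\]
By the singular Gronwall lemma $E=o(1)$, and the claims follow by continuation.
\end{proof}

\section{Control of the Liapunov functional}
\noindent
Let $K(t):=\int_0^tD=\lambda(0)-\lambda(t)$ be the energy dissipated up to time $t$. In this section we prove the following estimate.

\begin{theo}\label{apriori}
There is $\eps_0=\eps_0(\Omega,M)\in(0,1]$ with the following property. Let $H,T>0$, $0<\eps\le\eps_0$, and assume that
\begin{equation}\label{H}
H^{-1}\le u_0\le H,\qquad|v_0|_{1,2}\le H .
\end{equation}
Then, with $C=C(\Omega,M,H,T)$,
\[
K(t)\le C+C\log_+\frac1{T_\eps-t}\qquad\text{for all } t<T_\eps \text{ with } t\le T.
\]
\end{theo}

\noindent
We derive the ingredients in five lemmas and combine them at the end of the section. Throughout, $\eps\le1$ and
\[
w:=A^{-1}u,\qquad g:=\eps v_t,\qquad L:=e+\int_\Omega u\log(e+u),\qquad z:=\frac1u,\qquad Z:=1+|z|_{1,2}^2 .
\]
Thus $v-w=-A^{-1}g$ and $|g|_2^2\le\eps D$. The following coordinates let us treat interior and boundary points in the same way.

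\begin{mydef}\label{chart}
A chart at $p\in\Omega$ is a map $\Phi(x)=p+rx$ with $\Phi(\bar B_3)\subset\Omega$. A chart at $p\in\partial\Omega$ is a conformal diffeomorphism $\Phi$ of the closed upper half of $B_3$ onto a neighbourhood of $p$ in $\bar\Omega$, smooth up to the boundary, which maps $0$ to $p$ and the diameter into $\partial\Omega$. Put $J=|\Phi'|^2$. Functions on $\bar\Omega$ are identified with their compositions with $\Phi$. In the boundary case these functions and $J$ are extended to $B_3$ by even reflection. Finally,
\[
\vr:=Ju\ \text{ in } B_3,\quad\vr:=0\ \text{ elsewhere},\qquad V(x):=-\frac1{2\pi}\int\log|x-y|\,\vr(y)\,dy,\qquad I:=\int_{B_2}\vr\,|\nabla(\log\vr-V)|^2 .
\]
\end{mydef}

\noindent
Boundary charts exist by the theorems of Riemann and Kellogg-Warschawski. The function $J$ is positive and Lipschitz, and $\int\vr\le2M$. By conformal invariance and the Neumann conditions, the equations
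\begin{equation}\label{inchart}
-\Delta w=\vr-Jw,\qquad\vr_t=\nabla\cdot\Big(\frac\vr J\nabla\mu\Big)
\end{equation}
hold weakly in the whole of $B_3$. For a Lipschitz vector field $X$ supported in $\bar B_2$, integration by parts and symmetrization give
\begin{equation}\label{P}
\cP(X):=-\int\vr\,\nabla(\log\vr-V)\cdot X=\int\vr\,\nabla\cdot X-\frac1{4\pi}\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,\vr(x)\vr(y)\,dx\,dy .
\end{equation}
In the next three lemmas the constants depend only on $\Omega$, $M$ and the charts.

\begin{lem}\label{ell}
In a chart put $b:=w-V+\log J$. Then $|b|+|\nabla b|\le C$ in $B_2$ and
\begin{equation}\label{split}
\nabla\mu=\nabla(\log\vr-V)-\nabla b-\nabla(v-w).
\end{equation}
Moreover,
\begin{equation}\label{Ibound}
\int_\Omega u|\nabla(v-w)|^2\le C\eps DL,\qquad I\le C(1+D+\eps DL).
\end{equation}
\end{lem}
\begin{proof}
We have $|w|_4\le CM$, and $V$ is bounded in $L^1(B_3)$. Since $\Delta(w-V)=Jw$ in $B_3$, interior regularity bounds $w-V$ in $C^1(\bar B_2)$. Formula \eqref{split} follows from the definitions.

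Trudinger's inequality and $\alpha\beta\le\alpha\log(e+\alpha)+e^\beta$ give $\int_\Omega uh^2\le CL|h|_{1,2}^2$ for $h\in W^{1,2}(\Omega)$. We apply this to the derivatives of $v-w$ and use $|v-w|_{2,2}^2\le C|g|_2^2\le C\eps D$. This proves the first estimate in \eqref{Ibound}. The second one then follows from \eqref{split}.
\end{proof}

\noindent
On scales below $I^{-1/2}$ a disc cannot carry much more than the mass $8\pi$.

\begin{lem}\label{poh}
Let $B(a,2r)\subset B_2$ and $m(r):=\int_{B(a,r)}\vr$. Then
\begin{equation}\label{pohin}
m(r)\,|m(r)-8\pi|\le Cr\sqrt I+C\int_{|y-a|>r}\frac r{|y-a|}\,\vr(y)\,dy .
\end{equation}
\end{lem}
\begin{proof}
Take $X(x)=(x-a)\psi(|x-a|/r)$, where $\psi$ is a fixed cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The first expression in \eqref{P} gives $|\cP(X)|\le Cr\sqrt I$.

In the second expression, the disc $B(a,r)$ and the pairs of points in it contribute $2m(r)-m(r)^2/4\pi$. If $|y-a|>r$, then both $|\nabla\cdot X(y)|$ and $|X(x)-X(y)|/|x-y|$ are at most $Cr/|y-a|$, for every $x$. Indeed, for $|y-a|\le4r$ this is the Lipschitz bound for $X$. For $|y-a|>4r$ we use $|X|\le2r$ and the fact that $X$ is supported in $\bar B(a,2r)$.
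\end{proof}

\begin{lem}\label{lower}
We have $-\lambda\le C\log(1+D)+C\log L$.
\end{lem}
\begin{proof}
Fix a chart and $a\in B_1$, and let $r_0=\frac12(1+I)^{-1/2}$. Integrate \eqref{pohin} with respect to $dr/r$ over $(0,r_0)$. By Fubini's theorem the last term contributes at most $C\int\vr$. For $r>r_0$ we use $m(r)\le2M$. Hence
\[
\int_0^{1/2}(m(r)-8\pi)_+\frac{dr}r\le C\log(e+I).
\]
Let $\vr^*$ be the Hardy-Littlewood maximal function of $\vr$, so that $m(r)\le\pi r^2\vr^*(a)$. Then
\[
V(a)\le C+\frac1{2\pi}\int_0^{1/2}m(r)\frac{dr}r\le C\log(e+I)+\frac1{2\pi}\int_0^1\min\{8\pi,\pi r^2\vr^*(a)\}\frac{dr}r\le C\log(e+I)+2\log(1+\vr^*(a)).
\]
The $L\log L$ maximal inequality gives $\int_{B_1}\vr^*\le CL$. We cover $\bar\Omega$ by the images of $B_1$ under finitely many charts and apply Lemma \ref{ell}. This produces a function $N\ge1$ on $\Omega$ with
\[
w\le2\log N+C\log(1+D)+C\log L,\qquad\int_\Omega N\le CL .
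\]
Now $\lambda=\int_\Omega u\log u-\frac12\int_\Omega uw+\frac12|v-w|_{1,2}^2$. Therefore
\[
-\lambda\le\int_\Omega u\log\frac Nu+C\log(1+D)+C\log L .
\]
By Jensen's inequality the integral is at most $M\log(M^{-1}\int_\Omega N)\le C\log L$.
\end{proof}

\noindent
It remains to control $L$. The next lemma says that a strong concentration is incompatible with a moderate dissipation, unless the density is very small somewhere. From now on \eqref{H} is assumed, and $C$ may depend on $H$.

\begin{lem}\label{entropy}
We have $L\le C(1+D)^2Z^2$.
\end{lem}
\begin{proof}
Let $p\ge2$ and $q=2p/(p+1)$, and let a bar denote the mean value over $\Omega$. The pointwise bound $|h(x)-\bar h|\le C\int_\Omega|\nabla h(y)|\,|x-y|^{-1}dy$ and Young's convolution inequality give
\[
|h-\bar h|_p\le C\sqrt p\,|\nabla h|_q ,
\]
with $C$ independent of $p$. In particular $|z|_p\le C\sqrt{pZ}$. By H\"older's inequality $|\nabla\mu|_q^2\le D|z|_p$. Also $|\bar\mu|\le C\sqrt Z$, because $|\log u|\le u+z$ and \eqref{vL2} holds. So
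\[
|\mu|_p\le Cp^{3/4}\Theta\quad\text{for all } p\ge2,\qquad\Theta:=(1+D)^{1/2}Z^{1/2}.
\]
Summing the exponential series we obtain $\int_\Omega\exp\big((|\mu|/C\Theta)^{4/3}\big)\le C$. For $\alpha,\beta\ge0$ we have $\alpha\beta\le C\alpha\log^{3/4}(e+\alpha)+C\exp(\beta^{4/3})$. Together with H\"older's inequality this gives
\begin{equation}\label{umu}
\int_\Omega u|\mu|\le C\Theta L^{3/4}.
\end{equation}

Next, $\lambda\le\lambda(0)\le C$ implies $|v|_{1,2}^2\le C+2\int_\Omega u|\mu|$. The second equation gives $\int_\Omega uv=|v|_{1,2}^2+\int_\Omega gv$. Hence
\[
L\le C+\int_\Omega u\mu+\int_\Omega uv\le C+3\int_\Omega u|\mu|+C\sqrt D\le C\Theta L^{3/4},
\]
and so $L\le C\Theta^4$.
\end{proof}

\begin{lem}\label{inverse}
There is $C_2=C_2(\Omega)$ such that, for $t<T_\eps$,
\begin{equation}\label{Zint}
\int_0^tZ\le C\exp\big(Ct+C_2\eps K(t)\big).
\end{equation}
If $\eps=0$ and $T_0<\infty$, then $u$ is bounded below by a positive constant on $[0,T_0)\times\Omega$.
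\end{lem}
\begin{proof}
For $p\ge2$ we test the first equation with $-pu^{-p-1}$ and use $\Delta v\le g+v$:
\begin{equation}\label{zp}
\frac d{dt}\int_\Omega z^p+\frac{4(p+1)}p\int_\Omega|\nabla z^{p/2}|^2=(p+1)\int_\Omega z^p\Delta v\le(p+1)\,|g+v|_2\,|z^{p/2}|_4^2 .
\end{equation}
Take $p=2$. The inequality $|z|_4^2\le C|z|_2|z|_{1,2}$ and \eqref{vL2} lead to
\[
\frac d{dt}|z|_2^2+|z|_{1,2}^2\le\big(C+C_2|g|_2^2\big)|z|_2^2 .
\]
Since $|g|_2^2\le\eps D$, Gronwall's lemma proves \eqref{Zint} and gives the same bound for $|z(t)|_2^2$.

For $\eps=0$ we have $g=0$, and we use the iteration of Alikakos \cite{Al}. Put $y=z^{p/2}$. From \eqref{zp} and $|y|_4^2\le C|y|_{1,2}^{3/2}|y|_1^{1/2}$ we get $\frac d{dt}|y|_2^2+|y|_2^2\le Cp^4|y|_1^2$. So $N_p:=\sup_{t<T_0}|z(t)|_p$ satisfies
\[
N_p\le\max\big\{|z(0)|_p,\ (Cp^4)^{1/p}N_{p/2}\big\}.
\]
As $N_2<\infty$, iteration over $p=4,8,\dots$ shows that $z$ is bounded.
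\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Lemmas \ref{lower} and \ref{entropy} give
\begin{equation}\label{Kpt}
K(t)\le C_1\log(1+D(t))+C_1\log Z(t)+C,
\end{equation}
where $C_1$ depends only on $\Omega$ and $M$. Put $\eps_0=\min\{1,1/(4C_1C_2)\}$.

Suppose that $k\le K\le2k$ on a subinterval of $[0,\min\{T_\eps,T+1\})$ of length $\tau$. We average \eqref{Kpt} over this interval and use Jensen's inequality and \eqref{Zint}:
\[
k\le C_1\log\Big(1+\frac{2k}\tau\Big)+C_1\log\frac1\tau+2C_1C_2\eps k+C\le2C_1\log\frac1\tau+C_1\log(T+1+2k)+\frac k2+C .
\]
Hence $\tau\le e^{-k/8C_1}$ whenever $k\ge k_0$, for some large $k_0=k_0(\Omega,M,H,T)$.

Now let $t\le T$ and $k:=K(t)\ge k_0$. Since $K$ is nondecreasing, $[t,\min\{T_\eps,T+1\})$ is covered by the intervals on which $2^jk\le K\le2^{j+1}k$, $j\ge0$. Increasing $k_0$ if necessary, we find
\[
\min\{T_\eps,T+1\}-t\le\sum_{j\ge0}e^{-2^jk/8C_1}\le2e^{-k/8C_1}<1 .
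\]
So the minimum equals $T_\eps$, and $k\le8C_1\log\frac2{T_\eps-t}$.
\end{proof}

\section{Finite-time blowup}
\noindent
We come to the main result.

\begin{theo}\label{main}
Let $\Omega\subset\er^2$ be a bounded domain with smooth boundary and let $u_0,v_0$ satisfy \eqref{data}. Then
\[
\lim_{\eps\to0}T_\eps=T_0\quad\text{in }(0,\infty].
\]
If $T_0<\infty$, then for every small $\eps>0$ the solution of {\rm[KS$_\eps$]} blows up in finite time, and $u^\eps(t)$ converges weakly to a measure $u^\eps(T_\eps)$ as $t\to T_\eps$. Moreover $u^\eps(T_\eps)\to u^0(T_0)$ weakly as $\eps\to0$.
\end{theo}

\noindent
The proof needs two more lemmas, both of which concern a fixed time. We work in a fixed chart. For $a\in B_1$ and $0<R\le\frac12$ we write $\xi=(x-a)/R$ and
\[
\varphi_a(x):=(1-|\xi|^2)_+^2,\qquad m:=\int_{B(a,R)}\vr,\qquad\iota:=\int_{B(a,R)}\vr\,|\xi|^2,\qquad P:=\int_{B(a,R)}\vr\,|x-a| .
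\]
We call $a$ a \emph{centre} if $\int\vr\nabla\varphi_a=0$, that is,
\begin{equation}\label{centre}
\int_{B(a,R)}\vr\;\xi\,(1-|\xi|^2)\,dx=0 .
\end{equation}
For $\varphi\in W^{2,\infty}(\er^2)$ supported in $\bar B_2$ let
\[
\mathcal E(\varphi):=\cP\Big(\frac{\nabla\varphi}J\Big)+\int\frac\vr J\,\nabla b\cdot\nabla\varphi .
\]
By \eqref{P} and Lemma \ref{ell} we have $|\mathcal E(\varphi)|\le C|\varphi|_{2,\infty}$. By \eqref{inchart} and \eqref{split},
\begin{equation}\label{evol}
\frac d{dt}\int\vr\varphi=-\int\frac\vr J\nabla\mu\cdot\nabla\varphi=\mathcal E(\varphi)+\int\frac\vr J\nabla(v-w)\cdot\nabla\varphi .
\end{equation}

\begin{lem}\label{virial}
For every $m_0\ge8\pi$ there is $\eta_0\in(0,\frac15]$ with the following property. Let $\eta\le\eta_0$, let $a$ be a centre, and assume
\begin{equation}\label{hyp}
Q:=\int\vr\varphi_a\ge m_0,\qquad m\le m_0+\eta,\qquad\int_{|y-a|>R}\frac{R^2}{|y-a|^2}\,\vr(y)\,dy\le2\eta .
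\end{equation}
Then
\begin{equation}\label{vir}
J(a)R^2\,\mathcal E(\varphi_a)\ge4(Q-8\pi)+3\iota-C_*P,
\end{equation}
where $C_*>0$ depends only on $\Omega$, $M$ and the chart.
\end{lem}
\begin{proof}
Note first that
\begin{equation}\label{mQ}
\iota\le m-Q=\int_{B(a,R)}\vr\,|\xi|^2(2-|\xi|^2)\le\eta .
\end{equation}
We evaluate $R^2\cP(\nabla\varphi_a)$ by \eqref{P}, writing $\zeta=(y-a)/R$. The divergence term equals $-8m+16\iota$. For pairs of points in $B(a,R)$ we use
\[
\frac{(|\xi|^2\xi-|\zeta|^2\zeta)\cdot(\xi-\zeta)}{|\xi-\zeta|^2}=\frac{|\xi|^2+|\zeta|^2}2+\frac{(|\xi|^2-|\zeta|^2)^2}{2|\xi-\zeta|^2}\le|\xi|^2+|\zeta|^2+|\xi||\zeta| .
\]
These pairs therefore contribute at least $\frac1\pi\big(m^2-2m\iota-(P/R)^2\big)$. By \eqref{centre}, the pairs with exactly one point in $B(a,R)$ contribute
\[
\frac2\pi\int_{|\zeta|>1}\int_{|\xi|<1}(1-|\xi|^2)\,\xi\cdot\Big(\frac{\xi-\zeta}{|\xi-\zeta|^2}+\frac\zeta{|\zeta|^2}\Big)\vr(x)\vr(y)\,dx\,dy .
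\]
The vector in brackets has length $|\xi|/(|\xi-\zeta||\zeta|)$, and $(1-|\xi|^2)/|\xi-\zeta|\le2/|\zeta|$. By \eqref{hyp} this contribution is at most $3\eta\iota$ in absolute value. Altogether,
\begin{equation}\label{vir0}
R^2\cP(\nabla\varphi_a)\ge\frac m\pi(m-8\pi)+\Big(16-\frac{2m}\pi-3\eta\Big)\iota-\frac1\pi\Big(\frac PR\Big)^2 .
\end{equation}
The Cauchy-Schwarz inequality, \eqref{mQ} and $1/(2-s)\le(1+s)/2$ for $s\in[0,1]$ give
\[
(P/R)^2\le(m-Q)\,\frac{m+\iota}2 .
\]
If $m_0=8\pi$, the right-hand side of \eqref{vir0} is thus at least
\[
8(Q-8\pi)+(4-\eta)(m-Q)-4\eta\iota\ge8(Q-8\pi)+3\iota .
\]
If $m_0>8\pi$, it is at least $8(Q-8\pi)-C(m_0)\eta$. In both cases, for small $\eta_0$,
\begin{equation}\label{vir1}
R^2\cP(\nabla\varphi_a)\ge4(Q-8\pi)+3\iota .
\end{equation}

It remains to account for $J$ and $b$. The field $Y=R^2(J(a)/J-1)\nabla\varphi_a$ vanishes outside $B(a,R)$. Inside this disc it satisfies
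\[
|\nabla Y(x)|\le C|x-a|,\qquad|Y(x)|\le C|x-a|\,(R-|x-a|).
\]
So \eqref{P} gives $|\cP(Y)|\le CP$. Since $R^2|\nabla\varphi_a|\le4|x-a|$, the term containing $\nabla b$ is also at most $CP$. Now \eqref{vir} follows from \eqref{vir1}.
\end{proof}

\noindent
We shall apply Lemma \ref{virial} when $Q-8\pi$ is only known to be at least a small multiple of $R^2$. The trivial bound $P\le R\sqrt{2M\iota}$ then produces an error of the same order $R^2$, which is too large. We gain a small factor from the fact that regular equilibria of mass $8\pi$ have an infinite second moment.

\begin{lem}\label{tail}
For every $\delta>0$ there is $\eta_\delta>0$ with the following property. Let $a$ be a centre, let $s>0$, and assume
\[
|m-8\pi|\le\eta_\delta,\qquad R^2\iota\le s^2,\qquad s\le\eta_\delta R,\qquad s^2I\le\eta_\delta .
\]
Then $P\le\delta s$.
\end{lem}
\begin{proof}
Otherwise there is a sequence of counterexamples with $\eta_\delta$ replaced by $1/k$. Rescale the $k$-th one to $\vr_k(x)=s^2\vr(a+sx)$ and put $R_k=R/s\to\infty$. Then $\int\vr_k\le2M$ and
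\[
\int_{B_{R_k}}\vr_k\to8\pi,\qquad\int_{B_{R_k}}|x|^2\vr_k\le1,\qquad\int_{B_{R_k}}|x|\vr_k>\delta,\qquad\Big|\int_{B_{R_k}}x\vr_k\Big|\le\frac1{R_k}.
\]
The last estimate comes from \eqref{centre}. Along a subsequence the restrictions of $\vr_k$ to $B_{R_k}$ converge weakly to a measure $\omega$. It has mass $8\pi$, barycentre $0$ and a finite second moment, and $\int|x|\,d\omega\ge\delta$.

Suppose that $\omega$ has an atom of mass $m_1>0$. We apply the rescaled inequality \eqref{pohin} at this point and let first $k\to\infty$ and then $r\to0$. This gives $m_1=8\pi$. So $\omega$ is a Dirac mass at the origin, which contradicts $\int|x|\,d\omega\ge\delta$. Hence $\omega$ has no atoms.

Up to an additive constant, the rescaled potential is
\[
V_k(x)=-\frac1{2\pi}\int\log\frac{|x-y|}{1+|y|}\,\vr_k(y)\,dy .
\]
The quotient is at most $1+|x|$, and for $|y|\ge R_k$ it is at most $1+|x|/R_k$. Thus
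\begin{equation}\label{Vlow}
V_k(x)\ge-4\log(1+|x|)-o(1)\quad\text{locally uniformly.}
\end{equation}
For an upper bound we argue as Brezis and Merle \cite{BM}. Given $x_0$, there is $r>0$ such that $\vr_k$ has mass at most $\pi$ in $B(x_0,2r)$ for large $k$. In $B(x_0,r)$ we have
\[
V_k(x)\le C+\frac1{2\pi}\int_{B(x_0,2r)}\log\frac{3r}{|x-y|}\,\vr_k(y)\,dy .
\]
By Jensen's inequality and the local integrability of $|x|^{-1}$, the sequence $e^{V_k}$ is bounded in $L^2_{\rm loc}$.

Write $\vr_k=e^{V_k}h_k^2$ with $h_k>0$. On every fixed disc and for large $k$ we have $4\int e^{V_k}|\nabla h_k|^2\le s^2I\to0$. By \eqref{Vlow}, $h_k$ is bounded and $\nabla h_k\to0$ in $L^2_{\rm loc}$. So a subsequence of $h_k$ converges in $L^4_{\rm loc}$ to a constant $h$. If $h=0$, then $\vr_k\to0$ in $L^1_{\rm loc}$, which is impossible. Therefore $h>0$, and \eqref{Vlow} gives $\omega\ge h^2(1+|x|)^{-4}dx$. This contradicts the finiteness of the second moment.
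\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{conv}, $\liminf T_\eps\ge T_0$. Assume that $T_0<\infty$ and that, for some $\tau_0>0$, we have $T_\eps>T_0+2\tau_0$ along a sequence $\eps\to0$. In Steps 1--4 we derive a contradiction. Quantities without an upper index refer to $(u^\eps,v^\eps)$.

\smallskip\noindent
\emph{Step 1. The last term in \eqref{evol} is negligible.}
Fix $t_0\in(0,T_0)$. By Proposition \ref{conv}, the data $(u^\eps(t_0),v^\eps(t_0))$ satisfy \eqref{H} with $H$ independent of small $\eps$. Theorem \ref{apriori} and Lemma \ref{inverse} show that $D$ and $Z$ are bounded in $L^1(t_0,T_0+\tau_0)$.

Let $G$ be the set of times in this interval at which $L>\eps^{-1/2}$. Lemma \ref{entropy} gives $L^{1/4}\le C(1+D+Z)$, so $|G|\le C\eps^{1/8}$. By \eqref{Ibound}, outside $G$ we have
\begin{equation}\label{good}
\int_\Omega u|\nabla(v-w)|\le C\eps^{1/4}\sqrt D,\qquad I\le C(1+D).
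\end{equation}
On $G$ we use the first equality in \eqref{evol} and $|\mathcal E(\varphi)|\le C|\varphi|_{2,\infty}$. In any fixed chart we obtain
\begin{equation}\label{evol2}
\Big|\frac d{dt}\int\vr\varphi-\mathcal E(\varphi)\Big|\le|\varphi|_{2,\infty}\,\vartheta(t),\qquad\vartheta:=C\eps^{1/4}\sqrt D+C\mathbf 1_G\big(1+\sqrt D\big).
\end{equation}
Here $\int_{t_0}^{T_0+\tau_0}\vartheta\to0$ as $\eps\to0$.

\smallskip\noindent
\emph{Step 2. Localization at a blowup point.}
Fix a chart at a blowup point of $u^0$. As $t\to T_0$, $\vr^0(t)$ converges in $B_3$ to a measure $\omega$. By Proposition \ref{ss}, $m_0:=\omega(\{0\})\ge8\pi$, since reflection doubles an atom on the boundary. By Lemma \ref{inverse}, applied from the time $t_0$, $\omega$ is also bounded below by a positive multiple of Lebesgue measure. So there is $c_1>0$ with
\begin{equation}\label{start}
\int\varphi_0\,d\omega\ge m_0+2c_1R^2\qquad\text{for all } R\le\tfrac12 .
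\end{equation}
We put
\[
\Lambda=\frac{C_*\sqrt{2M}}3,\qquad\delta=\frac{c_1}{C_*\Lambda},\qquad\eta=\min\{\eta_0,\eta_\delta\},
\]
and choose $R_0\le\frac14$ with $\omega(\bar B_{4R_0}\setminus\{0\})\le\eta/4$.

There is $\tau_1\in(0,\min\{\tau_0,T_0-t_0\})$ such that, for all small $\eps$,
\begin{equation}\label{loc}
\int_{B_{3R_0}}\vr\le m_0+\eta,\qquad\int_{B_{3R_0}\setminus B_{R_0/2}}\vr\le\eta\qquad\text{if }|t-T_0|\le\tau_1 .
\end{equation}
To see this, take smooth cutoffs for these two sets, supported in $B_{4R_0}$ and in $B_{4R_0}\setminus\{0\}$. For small $\tau_1$, their integrals against $\vr^0(T_0-\tau_1)$ are at most $m_0+\eta/2$ and $\eta/2$. By Proposition \ref{conv} the same holds for $\vr(T_0-\tau_1)$ up to $o(1)$. By \eqref{evol2} these integrals then change by at most $C(R_0)\tau_1+o(1)$.

Let $R<R_0/4$ be small, depending on all constants chosen so far but not on $\eps$. Define
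\[
Q(t)=\max_{|a|\le R_0}\int\vr(t)\varphi_a .
\]
By \eqref{start} and Proposition \ref{conv} there is $t_1\in(T_0-\tau_1,T_0)$ such that, for all small $\eps$,
\begin{equation}\label{Qstart}
Q(t_1)\ge m_0+c_1R^2 .
\end{equation}

\smallskip\noindent
\emph{Step 3. A differential inequality.}
Consider a time $t\in[t_1,T_0+\tau_1]$ at which
\begin{equation}\label{boot}
Q(t)\ge m_0+\tfrac12c_1R^2,
\end{equation}
and let $a$ be a maximizer. The second bound in \eqref{loc} excludes $|a|=R_0$, so $a$ is a centre. The first bound gives $m\le m_0+\eta$, and it shows that $B_{3R_0}\setminus B(a,R)$ carries mass at most $\eta$. The last integral in \eqref{hyp} is thus at most $\eta+MR^2/(2R_0^2)\le2\eta$. Hence \eqref{vir} holds.

From $P\le R\sqrt{2M\iota}$ we always have
\begin{equation}\label{crude}
C_*P\le3\iota+CR^2 .
\end{equation}
If $m_0>8\pi$ and $R$ is small, then $CR^2\le2(Q-8\pi)$.

Let now $m_0=8\pi$. Put $s=\Lambda R^2$ and let $G'$ be the set of times in $(t_0,T_0+\tau_0)$ at which $s^2I>\eta_\delta$. By \eqref{good} and the bound for $\int D$,
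\[
|G'|\le CR^4+C\eps^{1/8}.
\]
If $\iota\ge\Lambda^2R^2$, then $C_*P\le3\iota$ by the choice of $\Lambda$. If $\iota<\Lambda^2R^2$ and $t\notin G'$, then Lemma \ref{tail} applies for small $R$. Together with \eqref{boot} it gives
\[
C_*P\le C_*\delta s=c_1R^2\le2(Q-8\pi).
\]
For $t\in G'$ we use \eqref{crude}. Thus in all cases, with $G'=\emptyset$ if $m_0>8\pi$,
\[
J(a)R^2\,\mathcal E(\varphi_a)\ge2(Q-8\pi)-CR^2\mathbf 1_{G'}.
\]
The function $Q$ is Lipschitz. Wherever it is differentiable, its derivative equals $\frac d{dt}\int\vr\varphi_a$ with the maximizer $a$ kept fixed. So by \eqref{evol2}, at almost every time at which \eqref{boot} holds,
\begin{equation}\label{ode}
Q'\ge\frac{c_2}{R^2}(Q-8\pi)-C\mathbf 1_{G'}-\frac C{R^2}\vartheta ,\qquad c_2:=\frac2{\max J}.
\end{equation}

\smallskip\noindent
\emph{Step 4. The contradiction.}
The last two terms in \eqref{ode} have total integral at most $CR^4+o(1)$ in absolute value. Here $C$ does not depend on $R$, and $o(1)\to0$ as $\eps\to0$ with $R$ fixed. We take $R$ and then $\eps$ so small that this integral is at most $c_1R^2/4$. As long as \eqref{boot} holds, \eqref{Qstart} and \eqref{ode} give
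\[
Q(t)-8\pi\ge\Big(m_0-8\pi+\frac34c_1R^2\Big)e^{c_2(t-t_1)/R^2}.
\]
This estimate improves \eqref{boot}, so both persist up to the time $T_0+\tau_1$. Consequently
\[
2M\ge Q(T_0+\tau_1)\ge\frac34c_1R^2e^{c_2\tau_1/R^2}.
\]
Since $\tau_1$ does not depend on $R$, this is false for small $R$. We have proved that $T_\eps\to T_0$.

\smallskip\noindent
\emph{Step 5. The final measures.}
Let $T_0<\infty$ and $\varphi\in C^1(\bar\Omega)$. The first equation gives $|\frac d{dt}\int_\Omega u^\eps\varphi|\le|\nabla\varphi|_\infty\sqrt{MD}$. Let $t\in(t_0,T_\eps)$ and $\tau=T_\eps-t$. We split $(t,T_\eps)$ into consecutive intervals of lengths $2^{-j}\tau$, $j\ge1$, and apply Theorem \ref{apriori} from the time $t_0$:
\[
\int_t^{T_\eps}\sqrt D\le C\sum_{j\ge1}\Big(2^{-j}\tau\Big(1+\log_+\frac{2^j}\tau\Big)\Big)^{1/2}\le C\tau^{1/4}.
\]
Since the mass is constant, the weak limit $u^\eps(T_\eps)$ exists, and
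\[
\Big|\int_{\bar\Omega}\varphi\,du^\eps(T_\eps)-\int_\Omega u^\eps(t)\varphi\Big|\le C|\nabla\varphi|_\infty(T_\eps-t)^{1/4}.
\]
Fix $t<T_0$ and let $\eps\to0$, using Proposition \ref{conv} and $T_\eps\to T_0$. Then let $t\to T_0$.
\end{proof}

\section{Global existence}
\noindent
We turn to the system studied in \cite{CL1,BCM}, with sensitivity and mass equal to one:
\begin{equation}\label{ks1}
\begin{cases}
u_t=(a(u)u_x-uv_x)_x,\qquad\eps v_t=v_{xx}+u-1 & \text{in }(0,T)\times(0,1),\\
u_x=v_x=0 & \text{on }(0,T)\times\{0,1\},\\
u(0)=u_0,\quad\eps v(0)=\eps v_0,\qquad\int_0^1u=1,\quad\int_0^1v=0 .
\end{cases}
\end{equation}
For smooth positive $a$ it has a unique maximal classical solution, which can be continued as long as $u$ stays bounded \cite{CL1,CL2}. Here blowup need not be inherited.

\begin{theo}\label{oned}
There are a smooth, positive, bounded and integrable function $a$ on $[0,\infty)$ and smooth data $u_0>0$, $v_0$, all independent of $\eps$, with the following properties.
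\begin{itemize}
\item[i.] For $\eps=0$ the solution of \eqref{ks1} blows up in finite time.
\item[ii.] For every sufficiently small $\eps>0$ the solution of \eqref{ks1} is global, and $u\le1/\eps$.
\end{itemize}
\end{theo}

\noindent
We use the change of variables of Cie\'slak and Lauren\c cot \cite{CL2}. For $\eps>0$ it does not lead to a closed equation, but the additional term can be estimated even when $u$ is large.

Let $F>1$ and suppose that $a(s)=s^{-2}$ for $s\ge1/F$. Consider a solution with $u>1/F$. Define $X(t,y)$ by $\int_0^{X(t,y)}u(t,x)\,dx=y$, and put $f=X_y=1/u(t,X)$. Then $X_t=f_y+v_x(t,X)$. Differentiating in $y$ and using the second equation we get
\begin{equation}\label{lag}
f_t=f_{yy}+f-1+\eps f\,v_t(t,X)\quad\text{for }0<y<1,\qquad f_y=0\quad\text{for } y=0,1 .
\end{equation}
Let $\cA$ be the negative Neumann Laplacian acting on functions of mean zero on $(0,1)$, and put $S(t)=e^te^{-t\cA}$. Since $\pi^2>2$,
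\begin{equation}\label{S}
|S(t)h|_\infty\le Ce^{-t}|h|_\infty,\qquad|S(t)h|_\infty\le Ct^{-1/4}e^{-t}|h|_2 .
\end{equation}

\begin{lem}\label{vt}
Let $u_0$ be smooth and constant near the endpoints. Put $\phi=1-u_0$ and $v_0=\Lambda\phi-\cA^{-1}\phi$ with $\Lambda\in\er$. Then
\[
\eps v_t=\eps\psi-\Lambda\cA e^{-t\cA/\eps}\phi ,
\]
where $\psi$ has mean zero. If $\eps$ is small and $\eps\Lambda^2\le1$, then, as long as the solution exists and $u>1/F$,
\[
\int_0^te^{s-t}|\psi(s)|_2^2\,ds\le C,
\]
with $C$ independent of $\Lambda$ and $t$.
\end{lem}
\begin{proof}
The function $\tilde v=v-\Lambda e^{-t\cA/\eps}\phi$ solves $\eps\tilde v_t+\cA\tilde v=u-1$, and $\cA\tilde v(0)=u_0-1$. So $\psi:=\tilde v_t$ vanishes at $t=0$ and satisfies
\[
\eps\psi_t+\cA\psi=u_t=-k_{xx},\qquad k:=\frac1u+\int_0^xuv_x ,
\]
where $k_x=0$ at the endpoints. From $|v_x|_\infty\le|v_{xx}|_1\le2+|\eps v_t|_1$ we obtain
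\[
|k|_\infty\le F+2+\eps|\psi|_2+C|\Lambda|e^{-t/\eps}.
\]
Testing with $\cA^{-1}\psi$ gives, for small $\eps$,
\[
\eps\frac d{dt}|\cA^{-1/2}\psi|_2^2+\frac12|\psi|_2^2\le C+C\Lambda^2e^{-2t/\eps}.
\]
We multiply by $e^t$ and integrate, using $\eps|\cA^{-1/2}\psi|_2^2\le\frac14|\psi|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oned}]
Take a smooth function $h\not\equiv0$ of mean zero which is constant near the endpoints and near one of its minimum points. At that point $\partial_tS(t)h=h<0$ for $t=0$. Hence $\inf_{t,y}S(t)h<\min h$. The infimum is attained, because $S(t)h\to0$. We multiply $h$ by a positive number so that this infimum is $-1$. Then
\[
f^0:=1+S(t)h
\]
is nonnegative, positive at $t=0$, and vanishes somewhere. Put $F=1+\sup f^0$ and choose a smooth positive $a$ with $a(s)=s^{-2}$ for $s\ge1/F$. Define
\[
X_0(y)=\int_0^y(1+h),\qquad u_0(X_0(y))=\frac1{1+h(y)} .
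\]
Then $u_0$ is smooth, has mass one and is constant near the endpoints.

For $\eps=0$, equation \eqref{lag} shows that $f=f^0$ as long as the solution exists. Since $f=1/u$, the solution blows up at the first time at which $f^0$ has a zero. This proves i.

Now let $\eps>0$ and take $v_0$ from Lemma \ref{vt}. Let $[0,t_*)$ be the maximal interval on which the solution exists and $f<F$. On this interval \eqref{lag} gives
\[
f=f^0+\eps d_1-\eps\Lambda d_2,
\]
where
\[
d_1(t)=\int_0^tS(t-s)\big[f(s)\,\psi(s,X(s))\big]ds,\qquad d_2(t)=\int_0^{t/\eps}S(t-\eps\sigma)\big[f(\eps\sigma)\,(\cA e^{-\sigma\cA}\phi)(X(\eps\sigma))\big]d\sigma .
\]
Both brackets have mean zero, because $f\,dy=dx$. For the same reason the $L^2$ norm of the first one is at most $\sqrt F|\psi|_2$. By \eqref{S}, Lemma \ref{vt} and the Cauchy-Schwarz inequality, $|d_1|_\infty\le C_0$ for small $\eps$, with $C_0$ independent of $\Lambda$ and $t$. We fix
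\[
\Lambda=2C_0+4 .
\]
The second bracket is bounded by $Ce^{-\sigma}$, so $|d_2|_\infty\le C$. Thus
\begin{equation}\label{close}
|f-f^0|\le C\eps\quad\text{on }[0,t_*).
\end{equation}

Fix $t_1>0$ such that $f^0>0$ for $t\le t_1$. By \eqref{close}, $t_*>t_1$ for small $\eps$. Also by \eqref{close}, for fixed $\sigma$ the second bracket converges uniformly to $(1+h)(\cA e^{-\sigma\cA}\phi)(X_0)$ as $\eps\to0$. The integral of this limit over $\sigma>0$ is $(1+h)\phi(X_0)=h$. Dominated convergence and \eqref{S} show that $d_2-S(t)h\to0$, uniformly for $t_1\le t<t_*$. On this interval, therefore,
\begin{equation}\label{expand}
f=f^0+\eps\big(\Lambda(1-f^0)+d_1+o(1)\big).
\end{equation}
At points with $t\ge t_1$ and $f^0\le\frac12$ we get $f\ge\eps(\Lambda/2-C_0-1)=\eps$. At all other points $f^0$ is bounded below by a positive constant, and \eqref{close} gives $f\ge\eps$ again. Finally, \eqref{close} gives $f\le F-\frac12$. So for small $\eps$ we have $t_*=\infty$ and $u\le1/\eps$.
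\end{proof}

\section{Conclusions}
\noindent
For the classical system in planar domains, the parabolic-elliptic simplification correctly predicts the occurrence of blowup, its time and the resulting distribution of mass, in the limit $\eps\to0$. In particular, every blowup criterion for [KS$_0$], such as those of \cite{JL,Na}, also applies to [KS$_\eps$] with arbitrary $v_0$, once $\eps$ is small depending on the data. The proof uses only the lower bounds for the atoms in Proposition \ref{ss}, so it does not rely on a classification of the singularities.

For the one-dimensional quasilinear system the prediction can fail. The difference lies in the mass of the singularity. In the plane, blowup creates an atom of at least the critical mass, and the positive density around it makes the local mass supercritical. The singularity of Theorem \ref{oned} carries no mass, and a perturbation of order $\eps$ removes it. The outcome there even depends on the initial signal, which the simplified system does not see. Indeed, for $\Lambda=-(2C_0+4)$ formula \eqref{expand} would make $f$ negative at the first zero of $f^0$. So with this choice of $v_0$, and the same $u_0$, the solution does blow up for all small $\eps$.

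We have not obtained a rate for the convergence $T_\eps\to T_0$. Our argument also uses the criticality of the mass in two dimensions, and we do not know whether blowup is always inherited in dimensions three and higher.

\end{document}
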